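\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PP}{\mathscr{P}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{quintro}[thmintro]{Question}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{qu}[lem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title[t-stratifications in mixed characteristic]{t-stratifications in Hensel minimal valued fields of mixed characteristic}
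\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that definable sets in $1$-h-minimal valued fields of mixed characteristic admit t-stratifications, with definable risometries and with no assumption on the residue field or the ramification. For finitely ramified spherically complete fields, we deduce that riso-equivalence and riso-triviality are definable conditions.
\end{abstract}

\maketitle
\setcounter{thmintro}{-1}

The $p$-adic curve $xy=p^{100}$ is smooth, but modulo $p^{100}$ its equation is that of two crossing lines. Classical stratifications describe a set near each of its points and do not see this. The \emph{t-stratifications} of I.~Halupczok \cite{Hal14} describe it on every ball. Recall that a \emph{risometry} is a bijection $\varphi$ between balls in $K^n$ satisfying $|\varphi(x)-\varphi(y)-(x-y)|<|x-y|$ for $x\ne y$. A t-stratification for $X\subseteq K^n$ is a definable partition $S_0,\dots,S_n$ of $K^n$ with $\dim S_d\le d$ and with the following property: on each ball contained in $S_{\ge d}:=S_d\cup\dots\cup S_n$, some definable risometry makes $X$ and all strata translation invariant in $d$ directions.

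In equi-characteristic $0$, t-stratifications exist in Henselian fields with analytic structure \cite{Hal14}, and more generally in all $1$-h-minimal fields \cite[Theorem~5.5.3]{CHR}. By compactness they exist in $\mathbb Q_p$ when $p$ is large compared to a formula defining $X$. For a fixed $p$, one has the regular stratifications of \cite{CCL} and the riso-stratifications of \cite{BWH-riso}, but these give no lower bound on the size of the balls on which $X$ is trivial. In the introduction of \cite{CHRV}, where Hensel minimality is developed in mixed characteristic, Cluckers, Halupczok, Rideau-Kikuchi and Vermeulen list t-stratifications among the main remaining challenges.

\begin{quintro}\label{Q}
Do t-stratifications exist in $1$-h-minimal fields of mixed characteristic?
\end{quintro}

As with the preparation results of \cite{CHRV}, one has to allow the balls to shrink by a fixed power of $p$; see Example~\ref{exa}. With this unavoidable adjustment, we answer Question~\ref{Q} positively in full generality. Put $\PP:=\{|p|,|p^2|,\dots\}$, and call $\varphi$ an \emph{$\varepsilon$-risometry} if $\varphi-\id$ is $\varepsilon$-Lipschitz. Instead of a set we treat a \emph{colouring}, that is, a map into a power of a leading term structure $\RV_{|m|}$. Characteristic functions are a special case.

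\begin{thmintro}\label{t.main}
Let $K$ be a valued field of characteristic $(0,p)$ with $1$-h-minimal theory, and let $\chi$ be a $\emptyset$-definable colouring of $K^n$. There is a $\emptyset$-definable partition $S_0,\dots,S_n$ of $K^n$ with $\dim S_d\le d$ such that for every $\varepsilon\in\PP$, some $\lambda\in\PP$ has the following property.

If $B_{\le r}(a)\subseteq S_{\ge d}$, then there are a $d$-dimensional subspace $V\subseteq K^n$ and a definable $\varepsilon$-risometry $\varphi$ of $B_{\le\lambda r}(a)$ such that $\chi\circ\varphi$ and all sets $\varphi^{-1}(S_e)$ are $V$-invariant within $B_{\le\lambda r}(a)$. For fixed $\varepsilon$, the maps $\varphi$ can be taken from a single definable family.
\end{thmintro}

This seems to be new already for algebraic subsets of $\mathbb C_p^n$. It holds uniformly in families, and uniformly in all finite extensions of $\mathbb Q_p$ (Remark~\ref{r.unif}). The proof also shows that, up to definable risometry, definable sets have no moduli in the valued field.

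\begin{corintro}\label{c.fam}
Let $K$ be as above, let $(\chi_q)_{q\in K^s}$ be a $\emptyset$-definable family of colourings of $\OO^n$, and let $\varepsilon\in\PP$. There is a $\emptyset$-definable map $h$ from $K^s$ to a sort of some $\RV_{|m|}^{\mathrm{eq}}$ such that whenever $h(q)=h(q')$, we have $\chi_q=\chi_{q'}\circ\varphi$ for a definable $\varepsilon$-risometry $\varphi$ of $\OO^n$.
\end{corintro}

Under finite ramification, we obtain in addition the Riso-Equivalence Theorem and the Riso-Triviality Theorem, which are proved in \cite{BWH-riso} in equi-characteristic $0$. Here the risometries are arbitrary maps.

\begin{thmintro}\label{t.def}
Let $T$ be a complete $1$-h-minimal theory of finitely ramified valued fields of mixed characteristic, and let $(\chi_q)_q$ be a $\emptyset$-definable family of colourings of $K^n$. Each of the following conditions on $q,q'$, on closed balls $B,B'$ and on a subspace $V$ is defined by one formula in all spherically complete $K\models T$:
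\begin{enumerate}
\item $\chi_q=\chi_{q'}\circ\varphi$ on $B$ for some risometry $\varphi\colon B\to B'$;
\item $\chi_q\circ\varphi$ is $V$-invariant for some risometry $\varphi\colon B\to B$.
\end{enumerate}
\end{thmintro}

The usual route to mixed characteristic is to apply a known theorem to the coarser valuation ring $\OO[1/p]$ and then use compactness. For Question~\ref{Q} this is not enough, since the resulting risometries are defined using $\OO[1/p]$, which is not a definable set. We treat them as arbitrary maps and replace them by canonical ones. Two ideas of Bradley-Williams and Halupczok \cite{BWH-sph} make this possible. Their spherically complete elementary extensions provide a model in which arbitrary risometries can be restricted to slices. Their observation that the points of a finite set are told apart by the leading terms of their differences shows that a sufficiently precise risometry has only one way to move the finite stratum $S_0$. We propagate this rigidity through the higher strata (Proposition~\ref{p.can}). Working slice by slice goes back to \cite[Section~3]{Hal14}. What we add is a construction that respects composition and has controlled displacement.

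\section{Notations and Assumptions}

We fix a complete $1$-h-minimal $\LL$-theory $T$ of valued fields of characteristic $(0,p)$; see \cite[Section~2.2]{CHRV} for the definition. Henselian fields, with or without analytic structure, are examples \cite[Section~6]{CHR}. ``Definable'' means $\LL$-definable with parameters, and imaginary sorts are allowed.

\begin{itemize}
\item The valuation is written multiplicatively, $\OO$ is its ring, $\res$ is the residue map, and $K^n$ carries the maximum norm. We write $\RV_{|m|}=K^\times/B_{<|m|}(1)\cup\{0\}$, with quotient map $\rv_{|m|}$, and $\RV_\bullet$ for the union of these sorts over all integers $m\ge1$.
\item A \emph{ball} is a set $a+I^n$, where $I$ is any $\OO$-submodule of $K$. A \emph{closed ball} is a set $B_{\le r}(a)$ with $r\ne0$. The point $K^0$ also counts as a closed ball.
\item The \emph{displacement} of a map $\psi$ is $\Delta\psi:=\psi-\id$. For $\varepsilon<1$, an \emph{$\varepsilon$-risometry} is a bijection from a ball to one of its translates whose displacement is $\varepsilon$-Lipschitz. Such maps are isometries, and they are closed under composition and inversion. An \emph{$\varepsilon$-isomorphism} is a colour-preserving $\varepsilon$-risometry.
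\item A colouring $\chi$ is \emph{$(\varepsilon,V)$-translatable} on a ball $B$ if there is an $\varepsilon$-risometry $\varphi$ of $B$ with $\chi(\varphi(x))=\chi(\varphi(y))$ whenever $x-y\in V$. We call $\varphi$ a \emph{straightener}. It need not be definable. By restricting and translating $\varphi$, one sees that translatability passes to subballs.
\item For $J\subseteq\{1,\dots,n\}$, let $\pi_J\colon K^n\to K^J$ be the projection. We say that $J$ \emph{fits} $V$ if $\pi_J\colon V\to K^J$ is a bijective isometry. Equivalently, the coordinates in $J$ form a basis of the dual of $\res V:=\res(V\cap\OO^n)$. In that case, a non-empty set $F=B\cap\pi_J^{-1}(t)$ is a \emph{slice of $B$ transversal to $V$}. We regard it as a ball in $K^{n-\#J}$. The projection $B\to F$ along $V$ is affine and $1$-Lipschitz.
\item The dimension of a definable set is the largest $d$ such that one of its coordinate projections to $K^d$ has non-empty interior.
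\end{itemize}

We use Hensel minimality only through the following facts. Let $\LL_c$ be $\LL$ with a new predicate $\OO_c$. The word \emph{coarse} refers to the valuation with ring $\OO_c$.

\begin{fact}[{\cite[Theorem~2.2.8 and Section~2.3]{CHRV}}]\label{f.mix}
Let $K\models T$.
\begin{enumerate}
\item If $\OO_c:=\OO[1/p]$ is not all of $K$, then the $\LL_c$-theory of $K$ is $1$-h-minimal for the coarse valuation, which has equi-characteristic $0$.
\item Naming elements of $K$ preserves $1$-h-minimality.
\item An element of $K$ that is algebraic over $A\cup\RV_\bullet$, for $A\subseteq K$, is algebraic over $A$. Moreover, $\RV_\bullet$ is stably embedded.
\end{enumerate}
\end{fact}

(For stable embeddedness, remove the field parameters one at a time, using preparation of families and \cite[Lemma~2.3.1(5)]{CHRV}.)

\begin{fact}\label{f.equi}
Let $K$ have equi-characteristic $0$ and $1$-h-minimal theory, and allow colourings with values in $\RV^{\mathrm{eq}}$.
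\begin{enumerate}
\item \cite[Theorem~5.5.3]{CHR} For a $\emptyset$-definable colouring $\chi$ of $K^n$ and $1\le d\le n$, there is a $\emptyset$-definable set of dimension less than $d$ such that on every closed ball disjoint from it, $\chi\circ\varphi$ is $V$-invariant for some risometry $\varphi$ and some $d$-dimensional $V$.
\item \cite[Section~3]{BWH-riso}, see also \cite[Section~3]{Hal14}. Let $K$ be spherically complete. For a $\emptyset$-definable family $(\chi_q)_q$ of colourings of $\OO^n$, there is a $\emptyset$-definable map $g$ into $\RV^{\mathrm{eq}}$ such that if $g(q)=g(q')$, then some risometry carries $\chi_q$ to $\chi_{q'}$.
\item \cite[Sections~2.5 and~5.3]{CHR} The finite members of a definable family have bounded size. Dimension is additive in fibres and agrees with the dimension given by $\acl$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem~1]{BWH-sph}}]\label{f.sph}
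Every valued field of equi-characteristic $0$ with $0$-h-minimal (in particular, $1$-h-minimal) theory has an immediate spherically complete elementary extension.
\end{fact}

The following standard example, taken from \cite[Section~2.2]{CHRV}, shows that $\lambda$ cannot be omitted from Theorem~\ref{t.main}.

\begin{exa}\label{exa}
Each ball $27^k(1+3\mathbb Z_3)$ contains both cubes and non-cubes, so the set of cubes in $\mathbb Q_3$ is translatable on none of them. A finite set $S_0$ meets only finitely many of these balls.
\end{exa}

\section{Lemmas}

Without finite ramification, $T$ may have no spherically complete model \cite[Example~1.5]{BWH-sph}. A weaker property will be enough.

\begin{defn}
A valued field is \emph{$p$-spherically complete} if a chain of closed balls has non-empty intersection whenever each member $B$ contains a member of radius at most $|p|\rad B$.
\end{defn}

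Fix an $(|\LL|+\aleph_0)^+$-saturated $K_0\models T$, and expand it to $\LL_c$ by $\OO_c=\OO[1/p]$. By Facts~\ref{f.mix} and~\ref{f.sph}, it has an $\LL_c$-elementary extension $M$ which is immediate and spherically complete for the coarse valuation. We keep $K_0$ and $M$ until the end of Section~\ref{s.main}.

\begin{lem}\label{l.model}
We have $\OO_c=\OO[1/p]$ in $M$, and $M$ is $p$-spherically complete.
\end{lem}

\begin{proof}
Every element of $M^\times$ has the form $a(1+u)$, with $a\in K_0$ and $u$ in the coarse maximal ideal. This gives the first assertion. It also shows that $M$ and $K_0$ have the same value group for the original valuation.

Let $(B_i)_i$ be a chain as in the definition, with radii $r_i$. Suppose first that for each $i$ there is $j$ with $r_j\le|p^k|r_i$ for all $k$. Then $B_i$ contains the smallest coarse closed ball containing $B_j$. These coarse balls form a chain, so they have a common point.

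Otherwise, after an affine change of variable, some $B_i$ equals $\OO$ and each $r_j$ is bounded below by an element of $\PP$. Each $B_j\subseteq\OO$ then contains a coarse residue class, and hence has a centre in $K_0$. Choosing one member of radius at most $|p^k|$ for each $k$ gives a countable subchain with the same intersection. By saturation, that intersection contains a point of $K_0$.
\end{proof}

In the next two lemmas, $K$ is $p$-spherically complete and some power of $\varepsilon$ is at most $|p|$. The first is a variant of the ultrametric Banach fixed point theorem \cite{PC}.

\begin{lem}\label{l.onto}
Every map $\psi$ from a ball $B$ to a translate $B'$ of $B$ with $\varepsilon$-Lipschitz displacement is bijective.
\end{lem}

\begin{proof}
The map $\psi$ is an isometry. Given $y\in B'$, we need a fixed point of the $\varepsilon$-Lipschitz map $f\colon B\to B$, $f(x)=y-\Delta\psi(x)$. Suppose there is none, and put $D_x:=B_{\le|f(x)-x|}(x)\subseteq B$. Since $|x-x'|\le\max\{|f(x)-x|,|f(x')-x'|\}$, these balls form a chain. Since $\rad D_{f(x)}\le\varepsilon\rad D_x$, they have a common point $z$. Then $|f(z)-z|\le\rad D_x$ for every $x$, which is false for $x=f(z)$.
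\end{proof}

\begin{lem}\label{l.retr}
Let $\chi$ be a colouring of a ball $B$, let $F$ be a slice of $B$ transversal to $V$, and let $P\colon B\to F$ be the projection along $V$.
\begin{enumerate}
\item $\chi$ is $(\varepsilon,V)$-translatable on $B$ if and only if there is a colour-preserving $R\colon B\to F$ such that $R-P$ is $\varepsilon$-Lipschitz. In that case $\chi$ is $\varepsilon$-isomorphic to $\chi\circ P$, definably so if $R$ is definable. One can choose $R$ with $R|_F=\id$, and we then call it a \emph{retraction}.
\item If $v\in V$ and $F-v\subseteq B$, then a retraction restricts to an $\varepsilon$-isomorphism $F-v\to F$ whose displacement is within $\varepsilon|v|$ of $v$.
\item Let $\chi$ be $(\varepsilon,V)$-translatable and let $\psi\colon(B,\chi)\to(B+w,\chi')$ be an $\varepsilon$-isomorphism. Then $\chi'$ is $(\varepsilon,V)$-translatable, and there is an $\varepsilon$-isomorphism $\psi_F\colon F\to F+w$ with $|\Delta\psi_F(x)-w|\le|\Delta\psi(x)-w|$ for all $x\in F$.
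\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\varphi$ be a straightener and put $h:=P\circ\varphi^{-1}$. Then $h-P$ is $\varepsilon$-Lipschitz and $\chi=\chi\circ\varphi\circ h$. By Lemma~\ref{l.onto}, $h|_F$ is an $\varepsilon$-risometry of $F$. So $R:=(h|_F)^{-1}\circ h$ is a retraction. Conversely, given $R$, the map $\sigma:=\id+R-P$ is an $\varepsilon$-risometry of $B$ with $P\circ\sigma=R$. Hence $\chi=\chi\circ P\circ\sigma$.

(2) On $F-v$, the map $P$ is translation by $v$. Now use that $R-P$ vanishes on $F$, and Lemma~\ref{l.onto}.

(3) Composing a straightener with $\psi$ and a translation gives a straightener for $\chi'$. Let $R'$ be a retraction onto $F+w$, let $P'$ be the corresponding projection, and let $P_0$ be its linear part. Put $\psi_F:=R'\circ\psi|_F$. For $x\in F$,
\[
\Delta\psi_F(x)-w=(R'-P')(\psi(x))+P_0(\Delta\psi(x)-w).
\]
Both summands are $\varepsilon$-Lipschitz in $x$. Both have norm at most $|\Delta\psi(x)-w|$, because $R'-P'$ vanishes at $x+w$. Lemma~\ref{l.onto} gives bijectivity.
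\end{proof}

Next we adapt \cite[Lemma~2.2]{BWH-sph} to $K^n$.

\begin{lem}\label{l.rigid}
Let $C,C'\subseteq K^n$ have at most $\ell$ elements and let $\varepsilon<|\ell!|$. There is at most one bijection $C\to C'$ with $\varepsilon$-Lipschitz displacement.
\end{lem}

\begin{proof}
Otherwise some permutation $g\ne\id$ of $C$ has $\varepsilon$-Lipschitz displacement. Take a cycle $c_1,\dots,c_k$ of $g$ with $k\ge2$. As $g$ is an isometry, all steps $\Delta g(c_i)$ have the same norm $\rho\ne0$, and the cycle has diameter $\rho$. So each step is within $\varepsilon\rho$ of $\Delta g(c_1)$. The steps sum to zero, whence $|k|\rho\le\varepsilon\rho$. This contradicts $|k|\ge|\ell!|$.
\end{proof}

It remains to compare the two languages. The following is a standard resplendency argument; compare \cite[Section~2.6]{CHRV}.

\begin{lem}\label{l.lang}
\begin{enumerate}
\item Finite tuples from $K_0$ with the same $\LL$-type over $\RV_\bullet(K_0)$ have the same $\LL_c$-type.
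\item Every subset of $M^n$ of dimension at most $d$ that is $\emptyset$-definable in $\LL_c$ is contained in one of dimension at most $d$ that is $\emptyset$-definable in $\LL$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be any model of the $\LL_c$-theory of $K_0$ whose $\LL$-reduct is $(|\LL|+\aleph_0)^+$-saturated. By stable embeddedness, for each finite tuple $a$ there is $A_a\subseteq\RV_\bullet(N)$ of size at most $|\LL|+\aleph_0$ such that $\tp_\LL(a/A_a)$ determines $\tp_\LL(a/\RV_\bullet(N))$. Hence the finite partial maps that are $\LL$-elementary over $\RV_\bullet(N)$ form a back-and-forth system. They preserve atomic $\LL_c$-formulas, as $\OO_c$ is a union of fibres of $\rv_{|1|}$. This proves (1), also for $N$.

If $b\notin\acl_\LL(a)$, then $\tp_\LL(b/aA_{ab})$ has infinitely many realisations by Fact~\ref{f.mix}(3). They all have the same $\LL_c$-type over $a$. So $\acl_\LL$ and $\acl_{\LL_c}$ agree on the field sort. Now take $N$ sufficiently saturated in $\LL_c$. Each $N$-point of the set in (2) is $\LL$-algebraic over at most $d$ of its coordinates. It therefore lies in a set of dimension at most $d$ that is $\emptyset$-definable in $\LL$, and finitely many of these sets suffice.
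\end{proof}

\begin{lem}\label{l.strata}
Let $\chi$ be a $\emptyset$-definable colouring of $M^n$. There is a partition $S_0,\dots,S_n$, $\emptyset$-definable in $\LL$ and with $\dim S_d\le d$, such that the following holds. If $B_{\le r}(a)\subseteq S_{\ge d}$ and $0\ne r'\le|p^k|r$ for all $k$, then there is a $d$-dimensional $V$ such that $\chi$, refined by the partition, is $(\varepsilon,V)$-translatable on $B_{\le r'}(a)$ for all $\varepsilon\in\PP$.
\end{lem}

\begin{proof}
Each $\RV_{|m|}$ is a quotient of the coarse leading term structure, so Fact~\ref{f.equi}(1) applies to our colourings. Put $Z_n:=M^n$. For $d=n,\dots,1$, apply that fact to $d$ and to $\chi$ refined by $Z_d,\dots,Z_n$. By Lemma~\ref{l.lang}, the exceptional set lies in a set $Z_{d-1}$ of dimension less than $d$ that is $\emptyset$-definable in $\LL$. Set $S_d:=Z_d\setminus\bigcup_{e<d}Z_e$.

Given $a,r,r'$, the smallest coarse closed ball containing $B_{\le r'}(a)$ lies in $S_{\ge d}$. For $d\ge1$ it thus misses $Z_{d-1}$, and on it the partition is determined by $Z_d,\dots,Z_n$. So a coarse risometry straightens the refined colouring on this ball. A coarse risometry is an $\varepsilon$-risometry for every $\varepsilon\in\PP$. Now pass to the subball $B_{\le r'}(a)$.
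\end{proof}

\section{t-stratifications}\label{s.main}

We work in $M$ and show that the partition from Lemma~\ref{l.strata} is as required in Theorem~\ref{t.main}. From now on, a colouring of a ball $B\subseteq M^n$ comes with a partition $S_0,\dots,S_n$ of $B$, and the stratum of a point counts as part of its colour.

Consider an integer $\ell\ge1$ and constants $\eta,\varepsilon_0,\dots,\varepsilon_n,\lambda_1,\dots,\lambda_n\in\PP$ such that, with $\gamma:=|\ell!|^{-1}$,
\begin{equation}\label{e.const}
\gamma^n\varepsilon_n\le|p|\eta\qquad\text{and}\qquad\varepsilon_{d-1}=\lambda_d\varepsilon_d\quad\text{for }1\le d\le n.
\end{equation}
For each $e\le n$, the \emph{shifted constants} $\ell,\eta,(\varepsilon_{e+j})_j,(\lambda_{e+j})_j$ satisfy \eqref{e.const} in dimension $n-e$.

\begin{defn}
A colouring $\chi$ of $B$ is \emph{regular} for these constants if it satisfies (F) and (T$_1$), \dots, (T$_n$) below.
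\begin{itemize}
\item[(F)] If $\chi$ is $(|p|,V)$-translatable on a closed ball $b\subseteq B$, then each slice of $b$ transversal to $V$ contains at most $\ell$ points of $S_{\dim V}$.
\item[(T$_d$)] If $a\in S_d$ and $B_{\le r}(a)\subseteq S_{\ge d}$, then $\chi$ is $(\varepsilon_d,V)$-translatable on $B_{\le\lambda_dr}(a)$ for some $V$ of dimension $d$.
\end{itemize}
\end{defn}

Taking $V=0$ in (F) shows that $\#S_0\le\ell$ when $B$ is closed. Call a vector $u$ of norm $1$ \emph{tangent} to a set $S$ at $x\in S$ if there are arbitrarily small $z\in M^\times$ for which some $x'\in S$ satisfies $|x'-x-zu|<|z|$.

\begin{lem}\label{l.tang}
Let $\chi$ be $(|p|,V)$-translatable on a closed ball $b$, and let $x\in S_e\cap b$. Every $u$ of norm $1$ with $\res u\in\res V$ is tangent to $S_e$ at $x$. If $\dim V=e$ and \textup{(F)} holds, there are no other tangent vectors.
\end{lem}

\begin{proof}
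Risometries preserve tangent vectors. By Lemma~\ref{l.retr}(1), we may thus replace $S_e\cap b$ by $P^{-1}(S_e\cap F)$. This set contains the coset of $V$ through each of its points, within $b$. If $S_e\cap F$ is finite, it equals that coset near the point.
\end{proof}

\begin{lem}\label{l.slice}
Suppose that $\chi$ satisfies \textup{(F)}, and \textup{(T$_d$)} for all $d>e$. Let $\chi$ be $(|p|,U)$-translatable on a closed ball $b\subseteq S_{\ge e}$, where $\dim U=e$. Then every slice $F$ of $b$ transversal to $U$, with strata $(S_{e+j}\cap F)_j$, is regular for the shifted constants.
\end{lem}

\begin{proof}
We may assume $e<n$. Let $F$ be a fibre of $\pi_J$. For (T$_j$), take $a\in S_{e+j}\cap F$ and $r\le\rad b$ with $B_{\le r}(a)\cap F\subseteq S_{\ge e+j}$. A retraction $b\to F$ is $1$-Lipschitz, preserves colours and fixes $a$. Hence $B_{\le r}(a)\subseteq S_{\ge e+j}$. So $\chi$ is $(\varepsilon_{e+j},V)$-translatable on $c:=B_{\le\lambda_{e+j}r}(a)$, with $\dim V=e+j$. Lemma~\ref{l.tang} gives $\res U\subseteq\res V$. Therefore $J$ extends to a set $J'$ fitting $V$, and $W:=V\cap\ker\pi_J$ has dimension $j$. Take a retraction of $c$ onto the fibre of $\pi_{J'}$ through $a$, and restrict it to $c\cap F$. There the projections along $V$ and along $W$ agree. By Lemma~\ref{l.retr}(1), $\chi|_F$ is $(\varepsilon_{e+j},W)$-translatable on $c\cap F$.

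For (F), let $c\subseteq b$ be a closed ball meeting $F$. Let $\chi|_F$ be $(|p|,W)$-translatable on $c\cap F$, and let $F'$ be a slice of $c\cap F$ transversal to $W$. Then $F'$ is a slice of $c$ transversal to $U+W$. Composing retractions $c\to c\cap F\to F'$ shows that $\chi$ is $(|p|,U+W)$-translatable on $c$. So $F'$ contains at most $\ell$ points of $S_{e+\dim W}$.
\end{proof}

\begin{rmk}\label{r.stop}
Let $B_{\le r}(x)\subseteq S_{\ge1}$, and let $S_e$ be the lowest stratum meeting this ball. If $B_{\le\lambda_er}(x)$ also meets $S_e$, stop with this smaller ball. Otherwise repeat with $\lambda_er$ in place of $r$. As $e$ increases at each repetition, this \emph{shrinking procedure} ends with a ball $b\ni x$ of radius at least $\lambda_1\cdots\lambda_nr$. For the final $e$, the ball $b$ meets $S_e$, lies in $S_{\ge e}$, and is one of the balls in the conclusion of (T$_e$). Starting from any other point of $b$, with the same $r$, gives the same $b$.
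\end{rmk}

The next proposition turns arbitrary isomorphisms into definable ones.

\begin{prop}\label{p.can}
Let $(B_q,\chi_q)_{q\in Q}$ be a definable family of regular colourings of closed balls in $M^n$, each with $S_0\ne\emptyset$. Write $q\sim q'$ if there is an $\varepsilon_0$-isomorphism $B_q\to B_{q'}$. There is a definable family of maps $\theta_{q,q'}\colon B_q\to M^n$ with the following properties, whenever $q\sim q'\sim q''$.
\begin{enumerate}
\item[(A)] $\theta_{q,q'}$ is a colour-preserving bijection onto $B_{q'}$, and $\theta_{q',q''}\circ\theta_{q,q'}=\theta_{q,q''}$.
\item[(B)] If an $\varepsilon_0$-isomorphism $\psi\colon B_q\to B_{q'}$ satisfies $|\Delta\psi-w|\le\delta$ everywhere, for some $w\in M^n$ and some $\delta$, then $|\Delta\theta_{q,q'}-w|\le\gamma^n\delta$ everywhere.
\item[(C)] $\Delta\theta_{q,q'}$ is $\eta$-Lipschitz.
\end{enumerate}
\end{prop}

\begin{proof}
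We use induction on $n$, the case $n=0$ being trivial. Put $\Lambda:=|p|\lambda_1\cdots\lambda_n$, so that $\gamma^n\varepsilon_0\le\eta\Lambda$. Write $C_q$ for the stratum $S_0$ of $\chi_q$.

\smallskip
\emph{Blocks and slices.}
For $x\in B_q$, let $\rho(x)$ be the distance from $x$ to $C_q$. For $x\notin C_q$, apply the shrinking procedure to $B_{\le|p|\rho(x)}(x)$. We call the resulting balls \emph{blocks}. They partition $B_q\setminus C_q$. On a block $b$, both $\rho$ and the set $C(b)$ of nearest points of $C_q$ are constant, and $\rad b\ge\Lambda\rho$. Let $S_e$ be the lowest stratum meeting $b$. Then $e\ge1$, and $\chi_q$ is $(\varepsilon_e,V)$-translatable on $b$ for some $V$ of dimension $e$. Let $J(b)$ be the lexicographically first set fitting $V$. By Lemma~\ref{l.tang}, $\res V$ is determined by the tangent vectors of $S_e\cap b$. So $J(b)$ does not depend on the choice of $V$, and it is a definable function of $q$ and $b$.

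For each $J$, consider the fibres of $\pi_J$ in all blocks $b$ with $J(b)=J$, for all $q$. These slices form a definable family, indexed by triples $(q,b,t)$. They are regular by Lemma~\ref{l.slice}, and they meet $S_e$ by Lemma~\ref{l.retr}(1). The induction hypothesis yields maps $\theta_{F,F'}$ between them. These satisfy (A)--(C) for $\varepsilon_e$-isomorphic slices, with $\gamma^{n-1}$ in place of $\gamma^n$.

\smallskip
\emph{Definition of $\theta=\theta_{q,q'}$.}
Let $\psi\colon B_q\to B_{q'}$ be an $\varepsilon_0$-isomorphism. By Lemma~\ref{l.rigid}, $f:=\psi|_{C_q}$ is the only bijection $C_q\to C_{q'}$ with $\varepsilon_0$-Lipschitz displacement. In particular, $f$ is independent of $\psi$ and uniformly definable from $q,q'$. For a block $b$ of $B_q$, put
\[
w_b:=\frac1{\#C(b)}\sum_{c\in C(b)}\Delta f(c).
\]
For $x\in b$ and $c\in C(b)$, we have $|\Delta\psi(x)-\Delta f(c)|\le\varepsilon_0\rho(x)$. Averaging gives
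\begin{equation}\label{e.wb}
|\Delta\psi(x)-w_b|\le\gamma\varepsilon_0\rho(x)\le\rad b.
\end{equation}
Thus $b':=\psi(b)$ equals $b+w_b$. Since $\psi$ is an isometry preserving strata, $b'$ is a block of $B_{q'}$ with the same $e$, and $C(b')=f(C(b))$. By Lemma~\ref{l.retr}(3), $\chi_{q'}$ is $(\varepsilon_e,V)$-translatable on $b'$, so $J(b')=J(b)$. By the same lemma, each slice $F$ of $b$ is $\varepsilon_e$-isomorphic to the slice $F+w_b$ of $b'$. We set
\[
\theta:=f\ \text{ on }C_q,\qquad\theta:=\theta_{F,F+w_b}\ \text{ on each slice $F$ of each block $b$}.
\]
This recipe does not mention $\psi$ and is first order in $q,q'$. For pairs where it does not make sense, let $\theta$ be the identity.

\smallskip
\emph{Proof of} (A).
The map $\theta$ matches $C_q$ with $C_{q'}$, blocks with blocks, and slices with slices. By induction it is a colour-preserving bijection. For $q\sim q'\sim q''$, the maps $f$ compose, by uniqueness. Hence the vectors $w_b$ add up, and the composition rule follows from the one for slices.

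\smallskip
\emph{Proof of} (B).
Lemma~\ref{l.retr}(3) and (B) for slices show that for every $\delta'$,
\begin{equation}\label{e.block}
|\Delta\psi-w_b|\le\delta'\text{ on }b\quad\Longrightarrow\quad|\Delta\theta-w_b|\le\gamma^{n-1}\delta'\text{ on }b.
\end{equation}
If $|\Delta\psi-w|\le\delta$ on $B_q$, then $|w_b-w|\le\gamma\delta$, and we apply \eqref{e.block} with $\delta'=\gamma\delta$. On $C_q$ we have $\theta=\psi$.

\smallskip
\emph{Proof of} (C).
By \eqref{e.wb} and \eqref{e.block}, we have $|\Delta\theta(x)-\Delta\psi(x)|\le\gamma^n\varepsilon_0\rho(x)\le\eta\Lambda\rho(x)$ for all $x\in B_q$. If no block contains both $x$ and $y$, then $|x-y|\ge\Lambda\max\{\rho(x),\rho(y)\}$. In that case the estimate for $\theta$ follows from the one for $\psi$.

Now let $x,y$ lie in one block $b$, in slices $F$ and $G$. Write $G=F+v$ with $v\in V$, so that $|v|\le|x-y|$. Put $\alpha:=\theta_{F,G}$ and $\alpha':=\theta_{F+w_b,G+w_b}$. By Lemma~\ref{l.retr}(2) and (B) for slices, both $\Delta\alpha$ and $\Delta\alpha'$ are within $\gamma^{n-1}\varepsilon_e|v|\le\eta|v|$ of $v$. By (A) for slices, $\theta\circ\alpha=\alpha'\circ\theta$ on $F$. Hence
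\[
|\Delta\theta(\alpha(x))-\Delta\theta(x)|=|\Delta\alpha'(\theta(x))-\Delta\alpha(x)|\le\eta|x-y|.
\]
Finally, $\alpha(x)$ and $y$ both lie in $G$, and $|\alpha(x)-y|\le|x-y|$. So (C) for slices gives $|\Delta\theta(\alpha(x))-\Delta\theta(y)|\le\eta|x-y|$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Take the partition from Lemma~\ref{l.strata} and refine $\chi$ by it. We first check (F). If $\chi$ is translatable on $b$ along a space of dimension $d$, then parallel transversal slices contain equally many points of $S_d$, by Lemma~\ref{l.retr}(2). Since $\dim S_d\le d$, this number is finite. By Fact~\ref{f.equi}(3), it is bounded by some $\ell$.

We prove the following for $d=n,\dots,1$, by downward induction.
\begin{itemize}
\item[$(*_d)$] For each $\eta\in\PP$, there are $\lambda\in\PP$ and a $\emptyset$-definable family of maps such that, whenever $a\in S_d$ and $B_{\le r}(a)\subseteq S_{\ge d}$, some member of the family is an $\eta$-risometry straightening $\chi$ on $B_{\le\lambda r}(a)$ along a $d$-dimensional space.
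\end{itemize}
Once $\eta$, $\lambda$ and the family are given, this is an $\LL$-sentence. So it does not depend on the model of $T$.

Assume $(*_e)$ for all $e>d$, and suppose that $(*_d)$ fails for $\eta$. Finitely many families can be merged into one. So by saturation there are $a\in S_d$ and $r,r'\ne0$ over $K_0$ such that $B_{\le r}(a)\subseteq S_{\ge d}$, such that $r'\le|p^k|r$ for all $k$, and such that no definable $\eta$-risometry straightens $\chi$ on $b:=B_{\le r'}(a)$ along a $d$-dimensional space. All of this remains true in $M$.

Choose $\varepsilon_n,\lambda_n,\varepsilon_{n-1},\dots,\lambda_{d+1},\varepsilon_d$, in this order, where the $\varepsilon_e$ satisfy \eqref{e.const} and $\lambda_e$ is given by $(*_e)$ applied to $\varepsilon_e$. Then (T$_e$) holds for all $e>d$. By Lemma~\ref{l.strata}, $\chi$ is $(\varepsilon_d,V)$-translatable on $b$ for some $V$ of dimension $d$. Fix $J$ fitting $V$. The fibres of $\pi_J$ in $b$ are regular by Lemma~\ref{l.slice}. By Lemma~\ref{l.retr}(2), they are pairwise $\varepsilon_d$-isomorphic, and in particular they all meet $S_d$. Let $\theta_{F,G}$ be the maps provided by Proposition~\ref{p.can} for this family.

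Fix one slice $F_0$, with projection $P\colon b\to F_0$ along $V$. Define $R:=\theta_{F,F_0}$ on each slice $F$. This is a definable colour-preserving map. By (C), $R-P$ is $\eta$-Lipschitz on each slice. Let $x\in F$ and $y\in G=F+v$ with $v\in V$, and put $x':=\theta_{F,G}(x)$. By (A), $R(x')=R(x)$. By (B) and Lemma~\ref{l.retr}(2), $|x'-x-v|\le\eta|v|$. Hence $|P(x')-P(x)|\le\eta|x-y|$ and $|x'-y|\le|x-y|$. Comparing $x$ with $x'$, and $x'$ with $y$, shows that $R-P$ is $\eta$-Lipschitz on $b$. Lemma~\ref{l.retr}(1) now gives a definable $\eta$-risometry straightening $\chi$ on $b$. This contradiction proves $(*_d)$.

Finally, given $\varepsilon$, let $\lambda_e$ be provided by $(*_e)$ applied to $\varepsilon$, and put $\lambda:=\lambda_1\cdots\lambda_n$. Let $B_{\le r}(a)\subseteq S_{\ge d}$, where we may assume $d\ge1$. The shrinking procedure yields a ball containing $B_{\le\lambda r}(a)$ to which $(*_e)$ applies, for some $e\ge d$. Restrict and translate the straightener, and pass to a $d$-dimensional subspace.
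\end{proof}

\begin{rmk}\label{r.unif}
For fixed $\varepsilon$, the conclusion of Theorem~\ref{t.main} is witnessed by one sentence. By compactness and Fact~\ref{f.mix}(2), the strata, the family of straighteners and $\lambda$ can therefore be chosen uniformly for a definable family of colourings, and for all models of an incomplete $1$-h-minimal theory of characteristic $(0,p)$. In the valued field language, one choice works for $\mathbb C_p$ and all finite extensions of $\mathbb Q_p$ at once.
\end{rmk}

\begin{proof}[Proof of Corollary~\ref{c.fam}]
By stable embeddedness, the type of $q$ over $\RV_\bullet$ is determined by the values at $q$ of the $\emptyset$-definable maps into the sorts of the $\RV_{|m|}^{\mathrm{eq}}$. By compactness, it thus suffices to find $\varphi$ when $q,q'\in K_0^s$ have the same type over $\RV_\bullet(K_0)$.

Extend $\chi_q$ by a new colour outside $\OO^n$, stratify it over $q$ by Theorem~\ref{t.main}, and move $0$ into $S_0$. Use the same formulas for $q'$, and add the strata to the colours. Choosing the constants downwards as above, with $\eta=\varepsilon$, makes both colourings regular on $\OO^n$.

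Let $g$ be given by Fact~\ref{f.equi}(2), applied in $M$ to the coarse valuation and this refined family. Choose a tuple $a$ from $K_0$ whose coarse leading terms represent $g(q)$. The back-and-forth system of Lemma~\ref{l.lang} gives $a'$ such that $qa$ and $q'a'$ have the same type over $\RV_\bullet(K_0)$, and hence the same $\LL_c$-type. So $a'$ represents $g(q')$. As $\rv_{|m|}(a)=\rv_{|m|}(a')$ for all $m$, the tuples $a$ and $a'$ have the same coarse leading terms. Thus $g(q)=g(q')$.

We obtain a coarse risometry of $\OO_c^n$ carrying $\chi_q$ to $\chi_{q'}$. It restricts to an $\varepsilon_0$-isomorphism of $\OO^n$. Proposition~\ref{p.can} replaces it by a definable $\varepsilon$-isomorphism in $M$, and then one exists in $K_0$ as well.
\end{proof}

\section{Finitely ramified fields}

Now let $T$ be finitely ramified, let $K\models T$ be spherically complete, and let $\varpi$ generate the maximal ideal. Risometries are then the same as $|\varpi|$-risometries, so Lemmas~\ref{l.onto} and~\ref{l.retr} apply to them. We write $\cong$ for $|\varpi|$-isomorphic and say \emph{$V$-trivial} for $(|\varpi|,V)$-translatable. Lemma~\ref{l.retr} has the following consequence.
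\begin{itemize}
\item[$(\dagger)$] Let $\chi$ be $V$-trivial on $B$, let $B'$ be a translate of $B$, and let $F\subseteq B$ and $F'\subseteq B'$ be parallel slices transversal to $V$. Then $\chi|_B\cong\chi'|_{B'}$ if and only if $\chi'$ is $V$-trivial on $B'$ and $\chi|_F\cong\chi'|_{F'}$.
\end{itemize}
Indeed, one direction is part (3). For the other, an isomorphism $f\colon F\to F'$ extends to the isomorphism $x\mapsto x+\Delta f(P(x))$ from $\chi\circ P$ to $\chi'\circ P'$, and part (1) applies.

As in \cite{BWH-riso}, the two parts of Theorem~\ref{t.def} are proved in one induction. Criterion \eqref{e.pair} below is modelled on \cite[Lemma~3.2]{Hal10}. The limit step uses the argument of \cite[Lemma~2.4]{BWH-sph}: under finite ramification, a chain without smallest member absorbs any fixed power of $p$.

\begin{proof}[Proof of Theorem~\ref{t.def}]
By induction on $n$, we prove the definability of (1) and (2) together with the following statement.
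\begin{itemize}
\item[(3)] Suppose that $\chi_q|_{B_{\le r}(a)}\cong\chi_{q'}|_{B_{\le r}(a')}$ for all $r$ in a non-empty set $\Sigma$ of radii. Then $\chi_q|_c\cong\chi_{q'}|_{c'}$, where $c:=\bigcap_{r\in\Sigma}B_{\le r}(a)$ and $c':=\bigcap_{r\in\Sigma}B_{\le r}(a')$.
\end{itemize}
All formulas will be independent of $K$. The case $n=0$ is clear. For $n\ge1$, Remark~\ref{r.unif} gives $\lambda\in\PP$ and a $\emptyset$-definable family of finite sets $C_q$, of size at most $\ell$ say, such that $\chi_q$ is trivial along a line on $B_{\le\lambda r}(a)$ whenever $B_{\le r}(a)\cap C_q=\emptyset$.

\smallskip
\emph{Proof of} (3).
We may assume that $\Sigma$ has no minimum. Suppose that $\chi_q$ is trivial along a line on $B_{\le r}(a)$ for some $r\in\Sigma$. By $(\dagger)$, the slices through $a$ and $a'$ are isomorphic for all smaller radii in $\Sigma$. By induction, so are the slices of $c$ and $c'$, and $(\dagger)$ gives the result.

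Otherwise, choose $r\in\Sigma$ with $C_{q'}\cap B_{\le r}(a')\subseteq c'$, and an isomorphism $\psi\colon B_{\le r}(a)\to B_{\le r}(a')$. Let $s\le r$ be in $\Sigma$. By finite ramification, some $s'\in\Sigma$ satisfies $s'\le\lambda s$. On $B_{\le s'}(\psi(a))$, the colouring $\chi_{q'}$ is trivial along no line. Hence $B_{\le s}(\psi(a))$ meets $C_{q'}$, necessarily inside $c'$. So $|\psi(a)-a'|\le s$ for all such $s$, and $\psi(c)=c'$.

\smallskip
\emph{Proof of} (2).
The group $\mathrm{GL}_n(\OO)$ normalises risometries. Adding a matrix to the parameters, we may assume $V=K^d\times0$ with $d\ge1$. Write $B=D\times E$ and $\chi^t:=\chi_q(t,\cdot)|_E$, and fix $t_0\in D$. By Lemma~\ref{l.retr}(1), $V$-triviality means that there are isomorphisms $\varphi_t\colon\chi^t\to\chi^{t_0}$, for $t\in D$, with
\begin{equation}\label{e.coh}
|\varphi_s(y)-\varphi_t(y)|<|s-t|\qquad\text{for all }s\ne t\text{ and }y\in E.
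\end{equation}
We claim that this is equivalent to
\begin{equation}\label{e.pair}
\chi^s|_{B_{<|s-t|}(y)}\cong\chi^t|_{B_{<|s-t|}(y)}\qquad\text{for all }s\ne t\text{ and }y\in E,
\end{equation}
which is definable by (1) in dimension $n-d$. Given \eqref{e.coh}, the map $\varphi_t^{-1}\circ\varphi_s$ witnesses \eqref{e.pair}.

Conversely, assume \eqref{e.pair}. Take a maximal family $(\varphi_s)_{s\in A}$ of isomorphisms satisfying \eqref{e.coh}, with $t_0\in A\subseteq D$. Suppose that $t\in D\setminus A$, and put $r_s:=|s-t|$. For $y\in E$, set
\[
c:=\bigcap_{s\in A}B_{<r_s}(y),\qquad c':=\bigcap_{s\in A}B_{<r_s}(\varphi_s(y)).
\]
The balls defining $c'$ meet pairwise by \eqref{e.coh}, so $c'\ne\emptyset$ by spherical completeness. The sets $c$ partition $E$, and $c'$ depends only on $c$. By \eqref{e.pair}, $\chi^t$ on $B_{<r_s}(y)$ is isomorphic to $\chi^{t_0}$ on $B_{<r_s}(\varphi_s(y))$. So (3) in dimension $n-d$ gives $\chi^t|_c\cong\chi^{t_0}|_{c'}$. Choose one such isomorphism for each $c$, and let $\varphi_t$ be their union. Then $|\varphi_t-\varphi_s|<r_s$ for all $s\in A$. If $y,y'$ lie in different sets $c$, then $r_s\le|y-y'|$ for some $s$, and comparison with $\varphi_s$ gives $|\Delta\varphi_t(y)-\Delta\varphi_t(y')|<|y-y'|$. By Lemma~\ref{l.onto}, $\varphi_t$ is an isomorphism. This contradicts maximality.

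\smallskip
\emph{Proof of} (1).
We may assume $\rad B=\rad B'$. Say that $B$ has \emph{depth} $j$ if $\chi_q$ is trivial along a line on each closed subball of radius $|\varpi|^j\rad B$. For each $j$, we find a formula which is equivalent to (1) whenever $B$ has depth $j$. For $j=0$, use $(\dagger)$, part (2), and (1) in dimension $n-1$. To pass from $j$ to $j+1$, note that (1) holds if and only if there is $w$ with $B'=B+w$ and $\chi_q|_b\cong\chi_{q'}|_{b+w}$ for all closed balls $b\subseteq B$ of radius $|\varpi|\rad B$. In one direction, take for $w$ any value of the displacement; in the other, glue.

For arbitrary $B$, we claim that (1) is equivalent to the following. There are a set $C$ with $C_q\cap B\subseteq C\subseteq B$ and $1\le\#C\le\ell+1$, and a colour-preserving map $f\colon C\to B'$ with $|\varpi|$-Lipschitz displacement, such that
\[
\chi_q|_{B_{<|x-c|}(x)}\cong\chi_{q'}|_{B_{<|x-c|}(x+\Delta f(c))}
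\]
for all $x\in B\setminus C$ and all $c\in C$ nearest to $x$. The balls on the left miss $C_q$, so they have depth $j$, where $|\varpi|^j=\lambda$. The condition is therefore definable.

It is necessary, as one sees by restricting an isomorphism to $C$. For sufficiency, choose a nearest point and an isomorphism for each of these balls, and let $\varphi$ be the union of the isomorphisms with $f$. Write $c(x)$ for the chosen point, with $c(x)=x$ on $C$. Then $|\Delta\varphi(x)-\Delta f(c(x))|\le|\varpi||x-c(x)|$. If $x\ne y$ do not lie in the same ball, then $|x-c(x)|$, $|y-c(y)|$ and $|c(x)-c(y)|$ are all at most $|x-y|$. So $\Delta\varphi$ is $|\varpi|$-Lipschitz, and Lemma~\ref{l.onto} finishes the proof.
\end{proof}

\begin{rmk}
By \cite[Theorem~1]{BWH-sph}, every model of a finitely ramified $T$ has a spherically complete elementary extension. Theorem~\ref{t.def} shows that the triviality spaces computed there do not depend on the extension. So the riso-tree of \cite{BWH-riso}, which records their maximal dimension on each ball, is a definable invariant in every model of $T$.
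\end{rmk}

\section{Related questions}

Finite ramification enters Theorem~\ref{t.def} both in the limit step and in the bound on the depth. Theorem~\ref{t.main} needs neither, which suggests the following.

\begin{qu}
Does Theorem~\ref{t.def} hold for algebraically closed valued fields of mixed characteristic, in the valued field language?
\end{qu}

The constant $\lambda$ in Theorem~\ref{t.main} comes from compactness, so the proof says nothing about its size. For a smooth curve, Taylor approximation gives a linear dependence on $\varepsilon$.

\begin{qu}
Can the stratification be chosen so that $\lambda=\lambda_0\varepsilon$ works for all $\varepsilon\in\PP$, with a fixed $\lambda_0\in\PP$?
\end{qu}

\end{document}
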